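\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand\ep{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\R{\mathbb{R}}
\newcommand\ud{\underline}
\newcommand\pf{{\bf Proof}. }
\newcommand\qed{\ \ $\Box$\medskip}

\begin{document}

\begin{center}{\Large\bf Convergence, thresholds and spreading speeds\\[1mm] in free boundary problems of the prey-predator model}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract.} We study the Lotka-Volterra prey-predator model of M.\,X. Wang, in which both species share one free boundary. When spreading occurs, we give a necessary and sufficient condition for the survival of the prey. With a Dirichlet condition at the fixed end, only asymptotic upper and lower bounds were known, under the assumption $a(b+c)<1$. We prove convergence to a stationary solution whenever $ab<9+6\sqrt3$, for all $c$ and all diffusion rates. We then show that the two thresholds in the known criterion for spreading need not coincide: as the Stefan coefficient $\mu$ increases, spreading and vanishing can alternate any prescribed number of times. Finally, if also $ac<1$ and $\mu$ is small, we prove that the spreading speed exists and is independent of the initial data. An example shows that this fails without the restriction on $\mu$.

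\noindent{\bf Keywords:} Prey-predator model; Free boundary; Liouville theorem; Spreading and vanishing; Spreading speed.

\noindent{\bf AMS subject classifications (2020)}: 35K51, 35R35, 35B40, 35B53, 92D25.
\end{quote}

\section{Introduction}

Suppose that a prey and its predator enlarge their habitat through a common front. One would like to know whether the invasion succeeds, which state it leaves behind, and how fast it advances. Wang \cite{W} studied these questions for the problem
\begin{equation}\label{1.1}
\left\{\begin{array}{ll}
u_t-u_{xx}=u(1-u-av),&t>0,\ 0<x<h(t),\\[1mm]
v_t-dv_{xx}=v(c-v+bu),&t>0,\ 0<x<h(t),\\[1mm]
\mathcal Bu=\mathcal Bv=0,&t>0,\ x=0,\\[1mm]
u=v=0,\ \ h'(t)=-\mu(u_x+\rho v_x),\ &t>0,\ x=h(t),\\[1mm]
h(0)=h_0,\ \ u=u_0,\ \ v=v_0,&t=0,\ 0\le x\le h_0.
\end{array}\right.
\end{equation}
Here $a,b,c,d,\mu,\rho,h_0$ are positive constants. The functions $u_0,v_0\in C^2([0,h_0])$ are positive in $(0,h_0)$, vanish at $h_0$ and satisfy the boundary condition at $0$. As in \cite{W}, the problem is called (DFB) if $\mathcal Bw=w$ and (NFB) if $\mathcal Bw=w_x$. We put
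\[\ell=\pi\ \mbox{ for (DFB)},\qquad \ell=\pi/2\ \mbox{ for (NFB)},\qquad \Lambda=\ell\min\{1,\sqrt{d/c}\},\]
\[(u^*,v^*)=\Big(\frac{1-ac}{1+ab},\frac{b+c}{1+ab}\Big).\]

\begin{theo}[Wang \cite{W}]\label{t1.1}
Problem \eqref{1.1} has a unique global solution. The functions $u,v$ are positive, bounded and of class $C^{\frac{1+\alpha}2,1+\alpha}$ up to the parabolic boundary, $h\in C^1([0,\infty))$, and $h'>0$ for $t>0$. Let $h_\infty=\lim_{t\to\infty}h(t)$.

{\rm(i)} Either $h_\infty=\infty$ (spreading), or $h_\infty\le\Lambda$ and $u,v\to0$ uniformly (vanishing).

{\rm(ii)} Suppose that spreading occurs. For {\rm(NFB)}, $(u,v)$ tends locally uniformly to $(u^*,v^*)$ if $ac<1$ and $ab<1$, and to $(0,c)$ if $ac\ge1$. For {\rm(DFB)} with $a(b+c)<1$, the lower and upper limits of $u$ and $v$ lie between positive solutions of certain logistic equations.

{\rm(iii)} If $h_0<\Lambda$, there are $\mu^*\ge\mu_*>0$ such that vanishing occurs for $\mu\le\mu_*$ and spreading occurs for $\mu>\mu^*$.
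\end{theo}

An upper bound for $\limsup_{t\to\infty}h(t)/t$ is also proved in \cite{W}, under a hypothesis on traveling waves.

For one logistic species, spreading solutions converge, the threshold in $\mu$ is sharp, and the front has an asymptotic speed determined by a semi-wave \cite{BDK,DL,DMZ,KY}. Less is known for systems. Common fronts for competing species were studied in \cite{GW,WZ1}, and a criterion with two thresholds appears again in the nonlocal model \cite{DWZ}. An exact speed is known for weak competition when only the invader has a free boundary \cite{WND}; that system preserves order. Estimates of the speeds for a prey and a predator with separate fronts are given in \cite{WZh}. On a bounded interval the positive stationary solution of the prey-predator system is unique \cite{LP}, but Lou and Xin \cite{LX} recently showed that it can be unstable when the coefficients depend on $x$.

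We obtain three results. To our knowledge, the questions they address have remained open since \cite{W}.

(a) {\it Long time behavior} (Theorem \ref{t3.1}). For (DFB) we determine, for all values of the parameters, whether the prey survives behind the front. We prove that every spreading solution converges if $ab<9+6\sqrt3\approx19.39$, with no restriction on $c$ or $d$. For (NFB) we remove the condition $ab<1$.

(b) {\it Criteria} (Theorem \ref{t4.1}). One cannot take $\mu_*=\mu^*$ in Theorem \ref{t1.1}(iii). In fact there is no universal bound on the number of thresholds.

(c) {\it Speed} (Theorems \ref{t5.1} and \ref{t5.2}). If $ac<1$, $ab<9+6\sqrt3$ and $\mu$ is small, then $h'(t)$ has a limit which is the same for all spreading solutions. Without the smallness of $\mu$, two solutions of the same problem can spread at different rates.

The main tool for (a) and (c) is a Lyapunov density with cubic dissipation. It builds on three earlier ideas. Ni, Shi and Wang \cite{NSW} weighted Volterra's functional by a nonconstant equilibrium, and obtained stability conditions involving the ratio of its components. He and Ni \cite{HN} used cubic integral identities, in which no such ratio appears, to prove linear stability in competition systems. Ducrot, Giletti and Matano \cite{DGM} combined persistence arguments and localized Lyapunov functionals to show that certain entire solutions are constant. The statement on (NFB) in (a) is a direct adaptation of their method.

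Section 2 treats stationary and entire solutions on the half line. Sections 3, 4 and 5 prove (a), (b) and (c), respectively, and Section 6 discusses what remains open. The letters $C$ and $\delta$ denote positive constants which may change from line to line.

\section{Stationary and entire solutions in the half line}

The stationary problem associated with spreading is
\begin{equation}\label{2.1}
\left\{\begin{array}{l}
-U''=U(1-U-aV),\quad -dV''=V(c-V+bU),\quad x>0,\\[1mm]
\mathcal BU(0)=\mathcal BV(0)=0.\end{array}\right.
\end{equation}
We use the following facts on the logistic equation, see \cite[Section 2.1]{W}. The Neumann case of (L2) is classical.

(L1) If $f$ is bounded and locally H\"older continuous with $\inf f>0$, then the problem $-dV''=V(f-V)$ in $(0,\infty)$, $V(0)=0$, has a unique positive solution $V[f]$. It is nondecreasing in $f$, and $V[f]\le\sup f$.

(L2) Let $V_0=V[c]$ for (DFB) and $V_0\equiv c$ for (NFB). Consider $v_t-dv_{xx}=v(c-v)$ with $\mathcal Bv=0$ at $x=0$. On the half line, solutions with positive constant initial data tend to $V_0$ locally uniformly. On a long interval $(0,l)$, with $v(t,l)=0$, positive solutions tend to a stationary solution $V_l$, and $V_l\to V_0$ locally uniformly as $l\to\infty$.

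By comparison, (L2) also gives:

(L3) Every bounded nonnegative solution of this logistic problem on $(-\infty,t_0]\times[0,\infty)$ satisfies $v\le V_0$.

\subsection{The existence of positive solutions}

Let $H=H_0^1(0,\infty)$ for (DFB) and $H=H^1(0,\infty)$ for (NFB). Define
\[\lambda=\inf\Big\{\int_0^\infty\big[\psi'^2+(aV_0-1)\psi^2\big]dx:\ \psi\in H,\ \|\psi\|_{L^2}=1\Big\}.\]
Let $\Theta$ be the positive solution of $-\Theta''=\Theta(1-\Theta)$, $\Theta(0)=0$. It increases to $1$ at an exponential rate. For $p>0$ put
\[K(p)=\sup_{0\ne\psi\in H_0^1(0,\infty)}\frac{\int_0^\infty(1-p\Theta)\psi^2dx}{\int_0^\infty\psi'^2dx}.\]

\begin{prop}\label{p2.1}
For {\rm(NFB)}, $\lambda<0$ if and only if $ac<1$. For {\rm(DFB)}, $\lambda<0$ if and only if $c/d<K(ac)$. Moreover, $K(p)=\infty$ for $p<1$, and $0<K(p)<\infty$ for $p\ge1$.
\end{prop}

\pf For (NFB), $\lambda=ac-1$. For (DFB), $V_0(x)=c\Theta(x\sqrt{c/d})$, and the criterion follows by rescaling $x$. If $p<1$, dilating a fixed test function gives $K(p)=\infty$. Test functions supported near $0$ give $K(p)>0$ for all $p$. If $p\ge1$, Hardy's inequality gives $K(p)\le4\sup_{x>0}x^2(1-\Theta(x))<\infty$. \qed

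When $\lambda<0$, the principal eigenvalue on a long interval is negative. So we can fix $L,\gamma>0$ and a function $\vp>0$ in $(0,L)$ with
\[-\vp''+(aV_0-1)\vp=-2\gamma\vp,\qquad \mathcal B\vp(0)=\vp(L)=0.\]
Since $\vp'(L)<0$, integration by parts gives, for $u\ge0$ with $\mathcal Bu=0$ at $x=0$,
\begin{equation}\label{2.2}
\int_0^L\big[u_{xx}+u(1-u-av)\big]\vp\,dx\ge\int_0^L\big[2\gamma-u-a(v-V_0)\big]u\vp\,dx.
\end{equation}

\begin{theo}\label{t2.1}
If $\lambda<0$, then \eqref{2.1} has a bounded positive solution.
\end{theo}

\pf For (NFB) take $(u^*,v^*)$. For (DFB), put $N=3+a(c+2b)$. Let $\mathcal K$ be the set of functions $U:[0,\infty)\to[0,2]$ with Lipschitz constant at most $2+2N$. It is convex, and compact for locally uniform convergence. Fix $\ep\in(0,1)$. For $U\in\mathcal K$, let $V=V[c+bU]$, so that $V_0\le V\le c+2b$. Let $TU$ be the bounded solution of
\[-w''+Nw=U(N+1-U-aV)+\ep,\qquad w(0)=0.\]
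The right side lies in $[\ep,2N]$. Hence $0<TU\le2$ for $x>0$ and $|(TU)''|\le2N$, so $TU\in\mathcal K$. The map $T$ is continuous, by local estimates and the uniqueness of $V$ and $w$. The Schauder-Tychonoff theorem gives a fixed point $U_\ep$. Put $V_\ep=V[c+bU_\ep]$.

Along a sequence $\ep\to0$, $(U_\ep,V_\ep)$ converges in $C^2_{\rm loc}$ to a bounded solution $(U,V)$ of \eqref{2.1} with $U\ge0$ and $V\ge V_0$. The left side of \eqref{2.2} is negative for $(U_\ep,V_\ep)$. If $U\equiv0$, then $V=V_0$ and the right side is positive for small $\ep$, a contradiction. Thus $U>0$ by the maximum principle. \qed

If $c=d$ and $ac<1$, then $(u^*\Theta,v^*\Theta)$ is an explicit solution for (DFB).

\subsection{A Liouville theorem}

In this subsection, either $I=(0,\infty)$ and $\omega(x)=\min\{x,1\}$, or $I=\R$ and $\omega\equiv1$.

\begin{lem}\label{l2.1}
Let $e,g,\zeta\ge0$ and $J,e_t,J_x$ be continuous on $\R\times I$, with $\zeta$ bounded. If $I=(0,\infty)$, suppose that $J\to0$ as $x\to0$, locally uniformly in $t$. If
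\begin{equation}\label{2.3}
e_t\le J_x-g-\delta\zeta^3,\qquad J^2\le Cg\zeta^2,\qquad e\le C(1+|x|)\zeta^2,
\end{equation}
then $e\equiv0$.
\end{lem}

\pf For $R>1$ put $\chi=(1-|x|/R)_+^6$, $E(t)=\int_I\chi e\,dx$ and $D(t)=\int_I\chi\zeta^3dx$. The function $E$ is continuous and bounded. The second inequality in \eqref{2.3} and H\"older's inequality give
\[-\chi'J-\chi g\le CR^{-2}\chi^{2/3}\zeta^2,\qquad \int_I\chi^{2/3}\zeta^2dx\le CR^{1/3}D^{2/3}.\]
In particular $E\le CR^{4/3}D^{2/3}$. Multiply the first inequality in \eqref{2.3} by $\chi$ and integrate by parts. In the sense of distributions,
\[E'\le-\delta D+CR^{-5/3}D^{2/3}\le-\frac\delta2D+C_1R^{-5}\le-\delta_1R^{-2}E^{3/2}+C_1R^{-5},\]
with $\delta_1,C_1$ independent of $R$. If the last expression were negative at some $t_0$, then $E'$ would stay below a negative constant on $(-\infty,t_0)$, and $E$ would be unbounded. Hence $E\le(C_1/\delta_1)^{2/3}R^{-2}$ on $\R$. Letting $R\to\infty$ gives $e\equiv0$. \qed

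\begin{lem}\label{l2.2}
Let $ab<9+6\sqrt3$ and $k=(a/b)^{3/2}$. There is $\delta>0$ such that
\[|\xi|\xi(\xi+a\eta)+k|\eta|\eta(\eta-b\xi)\ge\delta(|\xi|+|\eta|)^3\qquad\mbox{for all }\xi,\eta\in\R.\]
\end{lem}

\pf Put $X=|\xi|$ and $Y=\sqrt{a/b}\,|\eta|$. The left side equals $X^3+Y^3\pm\sqrt{ab}\,XY(X-Y)$. If $XY(X-Y)\ne0$, then $n=X/Y+Y/X-2$ is positive, and
\[\frac{(X^3+Y^3)^2}{X^2Y^2(X-Y)^2}=\frac{(n+4)(n+1)^2}n=n^2+6n+9+\frac4n\ge9+6\sqrt3.\]
The minimum is attained at $n=\sqrt3-1$. So the left side is always at least $\big(1-\sqrt{ab/(9+6\sqrt3)}\big)(X^3+Y^3)$. \qed

By an {\it entire solution} we mean a bounded nonnegative solution on $\R\times I$ of the two differential equations in \eqref{1.1}, with $u=v=0$ at $x=0$ if $I=(0,\infty)$. We call it {\it persistent} if the integrals of $u(t,\cdot)$ and $v(t,\cdot)$ over some bounded interval have positive lower bounds independent of $t\in\R$.

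\begin{theo}\label{t2.2}
Let $(U,V)$ be a positive entire solution which does not depend on $t$. Assume that either {\rm(A)} $ab<9+6\sqrt3$, or {\rm(B)} $V/U$ is constant and $U\ge\delta\omega$.

{\rm(i)} Every persistent entire solution equals $(U,V)$.

{\rm(ii)} Suppose that $U,V\ge\delta\omega$. Let $(\xi,\eta)$ be a bounded solution on $\R\times I$ of
\begin{equation}\label{2.4}
\begin{array}{l}
\xi_t=\xi_{xx}+(1-U-aV)\xi-U(\xi+a\eta),\\[1mm]
\eta_t=d\eta_{xx}+(c-V+bU)\eta-V(\eta-b\xi),
\end{array}
\end{equation}
which vanishes at $x=0$ if $I=(0,\infty)$. Then $\xi\equiv\eta\equiv0$.
\end{theo}

\pf {\it Step 1: Bounds.} Let $(u,v)$ be a persistent entire solution. By parabolic estimates, $u,v,U,V$ have bounded $x$-derivatives, so these four functions are at most $C\omega$. Persistence and Harnack's inequality then give $u(t,1),v(t,1)\ge\delta$ for all $t$.

Choose $N$ such that $u_t-u_{xx}+N^2u\ge0$ and $v_t-dv_{xx}+dN^2v\ge0$. Compare $u$ and $v$ with $\delta{\rm e}^{-N|x-1|}$ on each side of $x=1$. If $I=(0,\infty)$, use instead $\delta\sinh(Nx)/\sinh N$ on $(0,1)$. The error caused by starting the comparison at time $t_0$ decays exponentially in $t-t_0$. Letting $t_0\to-\infty$, we get $u,v\ge\delta\omega{\rm e}^{-N|x|}$. Thus $w=u/U$ and $z=v/V$ satisfy
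\begin{equation}\label{2.5}
w,z\ge\delta{\rm e}^{-N|x|}.
\end{equation}
If $I=(0,\infty)$, they are also bounded above for $x\le1$, since $U'(0),V'(0)>0$.

{\it Step 2: Proof of} (i). Put $\xi=u-U$, $\eta=v-V$ and $\zeta=|\xi|+|\eta|$. Then
\begin{equation}\label{2.6}
U^2w_t=(U^2w_x)_x-U^2w(\xi+a\eta),\qquad V^2z_t=d(V^2z_x)_x-V^2z(\eta-b\xi).
\end{equation}
For a convex $C^2$ function $F\ge0$ and a constant $k>0$, define
\[e=U^2F(w)+kV^2F(z),\qquad J=U^2F'(w)w_x+kdV^2F'(z)z_x,\]
\[g=U^2F''(w)w_x^2+kdV^2F''(z)z_x^2.\]
By \eqref{2.6}, $e_t=J_x-g-Q$, where
\[Q=U^2wF'(w)(\xi+a\eta)+kV^2zF'(z)(\eta-b\xi).\]

In case (A) take $k=(a/b)^{3/2}$ and
\[F(w)=\int_1^w\frac{|s-1|(s-1)}s\,ds,\qquad\mbox{so that}\quad F''(w)=\frac{|w-1|(w+1)}{w^2}.\]
Then $U^2wF'(w)=|\xi|\xi$ and $V^2zF'(z)=|\eta|\eta$. The weights $U$ and $V$ have disappeared from $Q$, and Lemma \ref{l2.2} gives $Q\ge\delta\zeta^3$.

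In case (B) take $k=aU/(bV)$ and $F(w)=w-1-\ln w$. Then $Q=U\xi^2+kV\eta^2\ge\delta\zeta^3$, because $\zeta\le C\omega\le CU$.

In both cases $F$ vanishes only at $1$, and
\[F'(w)^2\le(w-1)^2F''(w),\qquad F(w)\le4(w-1)^2\big(1+\ln_+(1/w)\big).\]
Together with \eqref{2.5}, these give the last two inequalities in \eqref{2.3}. On the half line, $U^2w_x=Uu_x-uU'=O(x)$ and $V^2z_x=O(x)$, so $J=O(x)$ as $x\to0$ by Step 1. Lemma \ref{l2.1} yields $w\equiv z\equiv1$.

{\it Step 3: Proof of} (ii). Now put $w=\xi/U$ and $z=\eta/V$. They are bounded, since $|\xi|+|\eta|\le C\omega$ by the gradient estimate. They satisfy
\[U^2w_t=(U^2w_x)_x-U^2(\xi+a\eta),\qquad V^2z_t=d(V^2z_x)_x-V^2(\eta-b\xi).\]
Define $k,e,J,g,\zeta$ as before, with $F(w)=|w|^3/3$ in case (A) and $F(w)=w^2/2$ in case (B). Then $e_t=J_x-g-Q$, where $Q$ is the same function of $\xi,\eta$ as in Step 2. On bounded sets, $F'^2\le Cw^2F''$ and $F\le Cw^2$. Again $J=O(x)$ on the half line, and Lemma \ref{l2.1} gives $e\equiv0$. \qed

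\section{Long time behavior of $(u,v)$}

For (DFB) we shall use the condition
\[ab<9+6\sqrt3,\qquad\mbox{or else}\qquad c=d\ \mbox{ and }\ ac<1.\tag{H}\]
Recall that the sign of $\lambda$ is given by Proposition \ref{p2.1}.

\begin{theo}\label{t3.1}
Let $(u,v,h)$ solve {\rm(DFB)} or {\rm(NFB)}, with $h_\infty=\infty$.

{\rm(i)} If $\lambda\ge0$, then $(u,v)\to(0,V_0)$ in $C^2_{\rm loc}([0,\infty))$ as $t\to\infty$.

{\rm(ii)} If $\lambda<0$, then $\liminf_{t\to\infty}u(t,x)>0$ for every $x>0$.

{\rm(iii)} Let $\lambda<0$, and in the case of {\rm(DFB)} assume {\rm(H)}. Then \eqref{2.1} has exactly one bounded positive solution $(U,V)$, and $(u,v)\to(U,V)$ in $C^2_{\rm loc}([0,\infty))$ as $t\to\infty$.
\end{theo}

The hypothesis $a(b+c)<1$ of \cite[Theorem 3.5]{W} implies both $\lambda<0$ and (H). We need an elementary lemma, which will be used again in Section 5.

\begin{lem}\label{l3.1}
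Let $m\in C^1([T,\infty))$ be positive, with $m'\ge-Cm$. Suppose that there are $n,\gamma>0$ such that $m'(t)\ge\gamma m(t)$ whenever $t\ge T+n$ and $m\le1/n$ on $[t-n,t]$. Then $m(t)\ge{\rm e}^{-Cn}/n$ for all large $t$.
\end{lem}

\pf If $m\le1/n$ on $[T,\infty)$, then $m$ would grow exponentially. So $m(t_0)>1/n$ for some $t_0$. Let $(t_1,t_2)$ be a component of $\{t>t_0:m(t)<1/n\}$. Then $m(t_1)=1/n$. In this component, $m\ge{\rm e}^{-Cn}/n$ up to time $t_1+n$, and $m$ increases afterwards. \qed

{\bf Proof of Theorem \ref{t3.1}}. By parabolic estimates, every sequence $t_n\to\infty$ has a subsequence along which $(u,v)(t+t_n,x)$ converges in $C^{1,2}_{\rm loc}(\R\times[0,\infty))$ to a bounded solution $(\hat u,\hat v)$. We call it a limit solution. Since $v_t-dv_{xx}\ge v(c-v)$ and $h_\infty=\infty$, (L2) gives $\hat v\ge V_l$ on $[0,l]$ for all large $l$. Hence
\begin{equation}\label{3.1}
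\hat v\ge V_0.
\end{equation}

{\it Step 1: Proof of} (i). Let $W$ solve $W''=(aV_0-1)W$, with $(W,W')(0)=(0,1)$ for (DFB) and $(W,W')(0)=(1,0)$ for (NFB). If $W$ had a first positive zero $l$, the principal eigenvalue on $(0,l)$ would be zero. It would then be negative on longer intervals, contradicting $\lambda\ge0$. So $W>0$ in $(0,\infty)$. For a limit solution put
\[e=\frac{\hat u^2}2,\quad J=\hat u\Big(\hat u_x-\frac{W'}W\hat u\Big),\quad g=\Big(\hat u_x-\frac{W'}W\hat u\Big)^2,\quad\zeta=\hat u.\]
By \eqref{3.1},
\[e_t\le\hat u\hat u_{xx}-(aV_0-1)\hat u^2-\hat u^3=J_x-g-\zeta^3.\]
Also $J^2=g\zeta^2$, and $J\to0$ as $x\to0$. Lemma \ref{l2.1} gives $\hat u\equiv0$. Then $\hat v\equiv V_0$ by (L3) and \eqref{3.1}.

{\it Step 2: Proof of} (ii). Take $T>0$ with $h(T)>L$, and put $m(t)=\int_0^Lu\vp\,dx$ for $t\ge T$. By \eqref{2.2},
\begin{equation}\label{3.2}
m'(t)\ge\int_0^L\big[2\gamma-u-a(v-V_0)\big]u\vp\,dx\ge-Cm(t).
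\end{equation}
We claim that the hypothesis of Lemma \ref{l3.1} holds for some integer $n$. Otherwise there are $t_n\ge T+n$ such that $m\le1/n$ on $[t_n-n,t_n]$ and $m'(t_n)<\gamma m(t_n)$. A corresponding limit solution has $\hat u=0$ on $(-\infty,0]\times[0,L]$. By the strong maximum principle, $\hat u\equiv0$ for $t\le0$, and so $\hat v\le V_0$ for $t\le0$ by (L3). Along the subsequence we therefore have $u+a(v-V_0)\le\gamma$ on $[0,L]$ at time $t_n$, for large $n$. Then \eqref{3.2} gives $m'(t_n)\ge\gamma m(t_n)$, a contradiction.

Thus every limit solution satisfies $\inf_t\int_0^L\hat u\vp\,dx>0$. In particular $\hat u>0$ for $x>0$, which proves (ii).

{\it Step 3: Proof of} (iii). By Step 2 and \eqref{3.1}, every limit solution is persistent. So is every bounded positive solution of \eqref{2.1}. For (DFB), apply Theorem \ref{t2.2}(i), either in case (A) with the solution from Theorem \ref{t2.1}, or in case (B) with $(u^*\Theta,v^*\Theta)$. For (NFB), reflect evenly in $x$ and apply case (B) on $I=\R$ with $(u^*,v^*)$. All these solutions therefore coincide. \qed

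\section{The criteria governing spreading and vanishing}

In this section $\phi(y)=\sin y$ for (DFB) and $\phi(y)=\cos y$ for (NFB), where $0\le y\le\ell$. In both cases
\[\phi'(\ell)=-1,\qquad\phi-y\phi'\ge0,\qquad\kappa:=\int_0^\ell\phi^3dy\Big/\int_0^\ell\phi^2dy=\frac8{3\pi}.\]
We fix any $b>0$, and $a,d$ such that
\begin{equation}\label{4.1}
a>2,\qquad d>1,\qquad 4(d-1)(a-2)(ad-1)>(2d-1)^2.
\end{equation}
For example, one may take $a=3$ and $d=2$. Put
\[X_*=\frac{ad-1}{2d-1},\qquad Y_*=\frac{a-2}{2d-1}.\]
We use the following initial data, which do not depend on $\mu$:
\begin{equation}\label{4.2}
h_0=\ell\sqrt{1-\ep},\qquad u_0(x)=\ep^2\phi\Big(\frac{\ell x}{h_0}\Big),\qquad v_0(x)=\frac\ep{\kappa Y_*}\phi\Big(\frac{\ell x}{h_0}\Big).
\end{equation}

\begin{theo}\label{t4.1}
Assume \eqref{4.1}. For each of {\rm(DFB)} and {\rm(NFB)} there is a bounded sequence $0<\mu_1<\mu_2<\cdots$ with the following property. For every $n\ge1$ there is $\ep_n>0$ such that, if
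\[0<\ep<\ep_n,\qquad0<\rho\le\ep^2,\qquad|c-d|\le\ep^2,\]
then the solution with data \eqref{4.2} spreads for $\mu=\mu_1,\mu_3,\dots,\mu_{2n-1}$ and vanishes for $\mu=\mu_2,\mu_4,\dots,\mu_{2n}$. In particular $h_0<\Lambda$ and $\mu_*<\mu_1<\mu_{2n}\le\mu^*$.
\end{theo}

We shall show that, for small $\ep$, the problem is approximated by the system
\begin{equation}\label{4.3}
R'=-A,\qquad A'=-A(R+aB),\qquad B'=-B(dR+B).
\end{equation}
Here $R$ measures $\ell-h$, and $A,B$ are the amplitudes of the prey and the predator. We say that a positive initial value for \eqref{4.3} is of {\it type S} if $R$ becomes negative in finite time. It is of {\it type V} if the solution exists for all positive times and $\inf R>0$.

\begin{lem}\label{l4.1}
There is a sequence $0<A_1<A_2<\cdots$, converging to $X_*/Y_*$, such that $(1,A_j,1/Y_*)$ is of type S for odd $j$ and of type V for even $j$.
\end{lem}

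\pf The point $(1,1/4,1)$ is of type V. Indeed, $(A-R^2/2)'=-aAB<0$ gives $R^2\ge1/2$, and all three components are then positive and decreasing.

The point $(1,a+2,1)$ is of type S. Indeed, while $R\ge0$ we have $R,B\le1$, and so $(A-(1+a)R)'=A(1+a-R-aB)\ge0$. Hence $A\ge1$ and $R'\le-1$ during this time.

In the positive octant put $X=A/(RB)$ and $Y=R/B$, and take $\tau=\int B$ as a new time. Then
\begin{equation}\label{4.4}
X_\tau=X\big[X+(d-1)Y-(a-1)\big],\qquad Y_\tau=Y(1+dY-X).
\end{equation}
System \eqref{4.3} is invariant under $(R,A,B)(s)\mapsto(kR,k^2A,kB)(ks)$, $k>0$. So the type of a point depends only on $(X,Y)$. A compact orbit segment of \eqref{4.4} in the positive quadrant lifts to a positive solution of \eqref{4.3} on a finite time interval, by $(\ln B)_\tau=-(1+dY)$. Hence the whole backward orbit of $(1/4,1)$ is of type V, and that of $(a+2,1)$ is of type S.

The positive equilibrium of \eqref{4.4} is $(X_*,Y_*)$. Since $1<X_*<a-1$, it differs from these two points. Volterra's function satisfies
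\[\frac{d}{d\tau}\big[X-X_*\ln X+(d-1)(Y-Y_*\ln Y)\big]=(X-X_*)^2+d(d-1)(Y-Y_*)^2.\]
Its sublevel sets are compact in the open quadrant, so both backward orbits converge to $(X_*,Y_*)$. The characteristic polynomial of the linearization at this point has discriminant
\[(X_*-dY_*)^2-4(d-1)X_*Y_*=1-4(d-1)X_*Y_*,\]
which is negative by \eqref{4.1}. The trace is $X_*+dY_*>0$. Thus the equilibrium is a hyperbolic focus, and each of the two orbits meets the segment $\{Y=Y_*,\ 0<X<X_*\}$ at points accumulating at $(X_*,Y_*)$. Choose such points alternately from the two orbits, with $X_j$ increasing to $X_*$, and put $A_j=X_j/Y_*$. \qed

The next lemma detects vanishing at a finite time. Its proof uses a variant of the upper solutions in \cite{DL,W}, together with the comparison principle \cite[Lemma 4.1]{W}. That principle states that $h\le\sigma$ if there are nonnegative $\bar u,\bar v$ with
\[\bar u_t-\bar u_{xx}\ge\bar u(1-\bar u),\quad\bar v_t-d\bar v_{xx}\ge\bar v(c-\bar v+b\bar u)\quad\mbox{for }0<x<\sigma(t),\]
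\[\mathcal B\bar u=\mathcal B\bar v=0\ \mbox{ at }x=0,\qquad\bar u=\bar v=0,\ \ \sigma'\ge-\mu(\bar u_x+\rho\bar v_x)\ \mbox{ at }x=\sigma(t),\]
and $(\bar u,\bar v,\sigma)$ is initially above $(u,v,h)$.

\begin{lem}\label{l4.2}
Suppose that, at some time $t_1$, we have $h_1:=h(t_1)=\ell\sqrt{1-r}$ with $0<r\le1/2$, and $u\le\alpha_1\phi(\ell x/h_1)$, $v\le\alpha_2\phi(\ell x/h_1)$. If
\[|c-d|+2b\alpha_1\le r/4,\qquad32\mu(\alpha_1+\rho\alpha_2)\le r^2,\]
then $h_\infty<\infty$.
\end{lem}

\pf Translate time so that $t_1=0$, and define
\[\sigma(t)=h_1+\frac{8\mu(\alpha_1+\rho\alpha_2)}r\big(1-{\rm e}^{-rt/4}\big),\qquad Z={\rm e}^{-rt/4}\,\frac{\sigma(t)}{h_1}\,\phi\Big(\frac{\ell x}{\sigma(t)}\Big).\]
Then $\sigma\le h_1+r/4\le\ell\sqrt{1-r/2}$. Using $\phi-y\phi'\ge0$, we find
\[0\le Z\le2,\quad Z_t\ge-\frac r4Z,\quad-Z_{xx}\ge\Big(1+\frac r2\Big)Z,\quad-Z_x(t,\sigma(t))\le2{\rm e}^{-rt/4}.\]
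Since $d>1$, it follows that $Z_t-Z_{xx}\ge Z$ and $Z_t-dZ_{xx}\ge(d+r/4)Z\ge(c+2b\alpha_1)Z$. The comparison principle applies to $(\alpha_1Z,\alpha_2Z,\sigma)$, and gives $h\le\sigma<\ell$. \qed

{\bf Proof of Theorem \ref{t4.1}}. Put $\mu_j=\ell A_j/2$. It suffices to prove the assertion for one fixed $\mu=\mu_j$ and all small $\ep$, uniformly in the admissible $c$ and $\rho$.

Let $(R^0,A^0,B^0)$ solve \eqref{4.3} with initial value $(1,A_j,1/Y_*)$. If $j$ is odd, fix $S>0$ with $R^0(S)<0$. If $j$ is even, then $\inf R^0>0$ and $\int_0^\infty A^0ds<1$, so we can fix $S>0$ with
\begin{equation}\label{4.5}
R^0(S)>0,\qquad16\ell A^0(S)<R^0(S)^2.
\end{equation}

{\it Step 1: Rescaling.} Write $\nu=\mu/\ell$ and $c=d+\theta\ep^2$, where $|\theta|\le1$. Set
\[y=\frac{\ell x}{h(t)},\qquad s=\ep\int_0^t\frac{\ell^2}{h^2},\]
\[h^2=\ell^2(1-\ep R(s)),\qquad u=\ep^2p(s,y),\qquad v=\ep q(s,y).\]
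Let $\mathcal L=\partial_y^2+1$ on $(0,\ell)$, with the boundary operator $\mathcal B$ at $0$ and the Dirichlet condition at $\ell$. With $G(s)=-(p_y+\ep^{-1}\rho q_y)(s,\ell)$, problem \eqref{1.1} becomes
\begin{equation}\label{4.6}
\left\{\begin{array}{l}
p_s=\ep^{-1}\mathcal Lp-p(R+aq)+\ep f_1,\\[1mm]
q_s=\ep^{-1}d\mathcal Lq-q(dR+q)+\ep f_2,\\[1mm]
R'=-2\nu(1-\ep R)G,
\end{array}\right.
\end{equation}
where
\[f_1=\nu Gyp_y+aRpq-(1-\ep R)p^2,\qquad f_2=\nu Gyq_y+Rq^2+(1-\ep R)(\theta+bp)q.\]
The operator $\mathcal L$ is self-adjoint in $L^2(0,\ell)$, and its kernel is spanned by $\phi$. Decompose
\[p=\frac{A(s)}{2\nu}\phi+p^\perp,\qquad q=\frac{B(s)}\kappa\phi+q^\perp,\]
with $p^\perp,q^\perp$ orthogonal to $\phi$. At $s=0$ we have $(R,A,B)=(1,A_j,1/Y_*)$ and $p^\perp=q^\perp=0$.

{\it Step 2: Approximation on $[0,S]$.} Let $[0,S_\ep]$ be the largest subinterval of $[0,S]$ on which
\[\Delta(s):=|R-R^0|+|A-A^0|+|B-B^0|+\|p^\perp\|_{C^1}+\|q^\perp\|_{C^1}\le1.\]
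There $h$ stays close to $\ell$, so this interval corresponds to a bounded interval of $t$. All terms on the right of \eqref{4.6}, other than those containing $\mathcal L$, are bounded there independently of $\ep$, and so are $f_1$ and $f_2$.

The other eigenfunctions of $\mathcal L$ are of the form $\sin my$ or $\cos my$, with integers $m\ge2$ and eigenvalues $1-m^2$. Expanding in them and using the Cauchy-Schwarz inequality, we get
\[\|{\rm e}^{\tau\mathcal L}\psi\|_{C^1}\le C\tau^{-3/4}{\rm e}^{-\tau}\|\psi\|_{L^2}\qquad\mbox{for }\psi\perp\phi.\]
Duhamel's formula therefore gives, on $[0,S_\ep]$,
\[\|p^\perp\|_{C^1}+\|q^\perp\|_{C^1}\le C\int_0^s(\tau/\ep)^{-3/4}{\rm e}^{-\tau/\ep}d\tau\le C\ep.\]
As $\rho\le\ep^2$, this implies $2\nu G=A+O(\ep)$. Projecting \eqref{4.6} onto $\phi$, we see that $(R,A,B)$ satisfies \eqref{4.3} up to errors $O(\ep)$. By Gronwall's inequality, $\Delta\le C\ep$ on $[0,S_\ep]$. Since $\Delta$ is continuous, $S_\ep=S$ for small $\ep$.

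{\it Step 3: Conclusion.} Let $t_1$ correspond to $s=S$. If $j$ is odd and $\ep$ is small, then $R(S)<0$. Hence $h(t_1)>\ell\ge\Lambda$, and spreading occurs by Theorem \ref{t1.1}(i).

Let $j$ be even. The functions $p^\perp,q^\perp$ vanish at the zeros of $\phi$, so $|p^\perp|+|q^\perp|\le C\ep\phi$. We may therefore take in Lemma \ref{l4.2}
\[r=\ep R^0(S)+O(\ep^2),\qquad\alpha_1=\frac{\ep^2\ell A^0(S)}{2\mu}+O(\ep^3),\qquad\alpha_2=O(\ep).\]
By \eqref{4.5}, its hypotheses hold for small $\ep$. So vanishing occurs. \qed

\section{Asymptotic spreading speed}

In this section we use the coordinate $y=h(t)-x$, and keep the letters $u,v$ for the densities as functions of $(t,y)$. With $\beta(t)=h'(t)$, they satisfy
\begin{equation}\label{5.1}
\left\{\begin{array}{l}
u_t-u_{yy}+\beta u_y=u(1-u-av),\\[1mm]
v_t-dv_{yy}+\beta v_y=v(c-v+bu),\\[1mm]
u(t,0)=v(t,0)=0,
\end{array}\right.
\end{equation}
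and
\begin{equation}\label{5.2}
\beta(t)=\mu\big[u_y(t,0)+\rho v_y(t,0)\big].
\end{equation}
A {\it semi-wave} is a bounded positive solution of \eqref{5.1}--\eqref{5.2} on $y>0$ which does not depend on $t$. The constant $\beta$ is its speed. When $\beta=0$, \eqref{5.1} is the Dirichlet problem of Section 2. That problem therefore governs slow fronts in both (DFB) and (NFB).

\begin{theo}\label{t5.1}
Assume $ac<1$ and {\rm(H)}. Let $(U,V)$ be the bounded positive solution of \eqref{2.1} with Dirichlet conditions. There is $\bar\mu>0$, depending only on $a,b,c,d,\rho$, with the following property. For each $\mu\le\bar\mu$ there is a semi-wave $(U_\mu,V_\mu)$, of speed $s_\mu>0$, such that every spreading solution of {\rm(DFB)} or {\rm(NFB)} satisfies
\[\lim_{t\to\infty}h'(t)=\lim_{t\to\infty}\frac{h(t)}t=s_\mu,\]
and $(u,v)(t,y)\to(U_\mu,V_\mu)(y)$ locally uniformly in $y\ge0$. Moreover,
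\[\lim_{\mu\to0}\frac{s_\mu}\mu=U'(0)+\rho V'(0).\]
\end{theo}

\pf Let $\mu\le1$, and consider a spreading solution. The constants $M,C,C_0,C_1,L,\delta$ below depend only on $a,b,c,d,\rho$. We write $D$ for either diffusion rate, $1$ or $d$.

{\it Step 1: Upper bounds.} By comparison with ordinary differential equations, there is $T$ such that $u,v\le M:=2+b+c$ and $h>1$ for $t\ge T$. The reaction terms are then at most some $C_0$. As in \cite{DL}, we use a quadratic barrier on $0\le y\le1$, namely
\[\Big(M+\frac{C_0}{2D}+N{\rm e}^{-D(t-T)}\Big)(2y-y^2).\]
Since $\beta\ge0$, the operator $\partial_t-D\partial_y^2+\beta\partial_y$ applied to it is at least $C_0$. If $N$ is large, depending on the solution, the barrier dominates the corresponding density at $t=T$, and hence for $t\ge T$. Comparing slopes at $y=0$, we obtain $\beta(t)\le C_1\mu$ for all large $t$.

{\it Step 2: Lower bounds.} Put $\gamma=\frac13\min\{1-ac,c\}$. Fix $L$ with $2D\pi^2/L^2\le\gamma/2$ for both values of $D$. For $y_0\ge1$, let $\psi(y)=\sin^2(\pi(y-y_0)/L)$ on $I_0=[y_0,y_0+L]$. Completing the square, we have for small $\beta$
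\[D\psi''+\beta\psi'\ge-\Big(\frac{2D\pi^2}{L^2}+\frac{\beta^2}{2D}\Big)\psi\ge-\gamma\psi.\]
So, for small $\mu$ and large $t$, the functions $m_1=\int_{I_0}u\psi\,dy$ and $m_2=\int_{I_0}v\psi\,dy$ satisfy
\begin{equation}\label{5.3}
m_1'\ge\int_{I_0}\big[2\gamma-u-a(v-c)\big]u\psi\,dy,\qquad m_2'\ge\int_{I_0}(2\gamma-v)v\psi\,dy.
\end{equation}

We claim that there is an integer $n$, independent of $y_0$, such that the following holds for every solution of \eqref{5.1} on $[t-n,t]\times[0,y_0+L+n]$ with $0\le u,v\le M$ and $0\le\beta\le1/n$:
\begin{quote}
if $m_1\le1/n$ on $[t-n,t]$, then $u+a(v-c)\le\gamma$ on $I_0$ at time $t$;\\
if $m_2\le1/n$ on $[t-n,t]$, then $v\le\gamma$ on $I_0$ at time $t$.
\end{quote}
Otherwise, take a sequence of counterexamples with $n\to\infty$ and translate $(t,y_0)$ to the origin. A subsequence converges locally uniformly to a bounded solution with $\beta=0$, defined for $t\le0$ on the line or on a half line with Dirichlet conditions. In the first case, the limit has $u\equiv0$ by the strong maximum principle, and then $v\le c$ by comparison with the logistic ordinary differential equation. In the second case it has $v\equiv0$. Both conclusions contradict the choice of the sequence.

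If $C_1\mu\le1/n$ and $\mu$ is small, the claim and \eqref{5.3} allow us to apply Lemma \ref{l3.1}. Thus, for each $y_0\ge1$, we have $m_1,m_2\ge\delta$ for all large $t$.

Let $\mathcal E_\mu$ be the set of solutions of \eqref{5.1}--\eqref{5.2} on $\R\times[0,\infty)$ such that $0\le u,v\le M$, $0\le\beta\le C_1\mu$ and
\begin{equation}\label{5.4}
\int_{y_0}^{y_0+L}u\,dy\ge\delta,\quad\int_{y_0}^{y_0+L}v\,dy\ge\delta\qquad\mbox{for all }t\in\R,\ y_0\ge1.
\end{equation}
By parabolic $L^p$ estimates, the $y$-derivatives of these solutions are bounded and H\"older continuous, uniformly in $\mu\le1$. Below, convergence means locally uniform convergence of the functions and their $y$-derivatives. The same estimates and Steps 1 and 2 show that, for small $\mu$, the translates of a spreading solution by times $t_k\to\infty$ have a subsequence converging to an element of $\mathcal E_\mu$. In particular $\mathcal E_\mu$ is nonempty, since every solution with $h_0>\Lambda$ spreads.

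{\it Step 3: The limit $\mu\to0$.} Let $\mu_k\to0$ and $(u_k,v_k)\in\mathcal E_{\mu_k}$. By \eqref{5.4}, every subsequential limit is a persistent entire solution on the half line. Theorem \ref{t2.2}(i) gives
\begin{equation}\label{5.5}
(u_k,v_k)\to(U,V).
\end{equation}
In the same way, case (B) of that theorem on $\R$ gives
\begin{equation}\label{5.6}
(u_k,v_k)(t,y+y_k)\to(u^*,v^*)\qquad\mbox{if }y_k\to\infty.
\end{equation}
By \eqref{5.5}, $(U,V)$ satisfies \eqref{5.4}. Harnack's inequality and $U'(0),V'(0)>0$ then show that $U/\omega$ and $V/\omega$ have positive lower bounds.

{\it Step 4: For small $\mu$, the set $\mathcal E_\mu$ has only one element.} Suppose that $\mu_k\to0$ and that $(u_k,v_k)$ and $(\tilde u_k,\tilde v_k)$ are distinct elements of $\mathcal E_{\mu_k}$, with drifts $\beta_k$ and $\tilde\beta_k$. Put
\[(\xi_k,\eta_k)=N_k^{-1}(u_k-\tilde u_k,\,v_k-\tilde v_k),\]
where $N_k>0$ is chosen so that the supremum of $|\xi_k|+|\eta_k|+|\xi_{k,y}|+|\eta_{k,y}|$ over $\R\times[0,\infty)$ is $1$. After a time translation, this sum is at least $1/2$ at a point $(0,y_k)$. We have
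\begin{align*}
\xi_{k,t}-\xi_{k,yy}&=(1-u_k-av_k)\xi_k-\tilde u_k(\xi_k+a\eta_k)-\beta_k\xi_{k,y}-\frac{\beta_k-\tilde\beta_k}{N_k}\tilde u_{k,y},\\
\eta_{k,t}-d\eta_{k,yy}&=(c-v_k+bu_k)\eta_k-\tilde v_k(\eta_k-b\xi_k)-\beta_k\eta_{k,y}-\frac{\beta_k-\tilde\beta_k}{N_k}\tilde v_{k,y}.
\end{align*}
By \eqref{5.2}, $|\beta_k-\tilde\beta_k|\le\mu_k(1+\rho)N_k$. So the right sides are bounded, and the last two terms in each tend to zero uniformly.

Pass to a subsequence along which $y_k$ is bounded or tends to infinity. In the second case translate by $y_k$. By $L^p$ estimates, a further subsequence of $(\xi_k,\eta_k)$ converges to a bounded nonzero limit. In the first case, \eqref{5.5} shows that it solves \eqref{2.4} on the half line with Dirichlet conditions. In the second case, \eqref{5.6} shows that it solves \eqref{2.4} on $\R$, with $(u^*,v^*)$ in place of $(U,V)$. Both contradict Theorem \ref{t2.2}(ii).

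{\it Step 5: Conclusion.} The set $\mathcal E_\mu$ is invariant under time translations. Its only element is therefore a semi-wave $(U_\mu,V_\mu)$, and its speed $s_\mu$ is positive by Hopf's lemma. By Step 2, every spreading solution converges to it, and \eqref{5.2} gives $h'(t)\to s_\mu$. The limit of $s_\mu/\mu$ follows from \eqref{5.2} and \eqref{5.5}. \qed

For instance, if $c=d$ and $ac<1$, then $\Theta'(0)=1/\sqrt3$ gives $s_\mu/\mu\to(u^*+\rho v^*)/\sqrt3$. We now show that the restriction on $\mu$ in Theorem \ref{t5.1} cannot be dropped.

\begin{theo}\label{t5.2}
Let $b=c=1$. There is $a\in(0,1)$ such that, for every small $d>0$ and suitable $\mu,\rho>0$, problem {\rm(NFB)} has two spreading solutions, with different initial densities, whose fronts satisfy
\[h_1'(t)\ge3\sqrt d,\qquad h_2'(t)\le\sqrt d\qquad\mbox{for all }t\ge0.\]
\end{theo}

\pf The barriers below are $C^1$ and piecewise $C^2$ functions of $y$.

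{\it Step 1: Choice of the parameters.} Define
\[\ud u(y)=\left\{\begin{array}{ll}
\frac{\sqrt2}4{\rm e}^{y/2-3\pi/4}\sin\frac y2,\ &0\le y\le\frac{3\pi}2,\\[1.5mm]
\frac14\cos\big(\frac y2-\frac{3\pi}4\big),&\frac{3\pi}2\le y\le\frac{5\pi}2.
\end{array}\right.\]
On the first interval $\ud u'\ge0$ and $-\ud u''+\ud u'=\ud u/2$. On the second, $\ud u'\le0$ and $-\ud u''=\ud u/4$. Hence
\begin{equation}\label{5.7}
0\le\ud u\le1/4,\qquad-\ud u''+\beta\ud u'\le\ud u/2\quad\mbox{for }0\le\beta\le1.
\end{equation}
Put $k_0=\ud u'(0)\in(0,1)$, $r=k_0/9$ and $a=\sqrt{1-r}$.

Solve $-Z''+Z'=Z(1-Z)$ backwards from $(Z,Z')=(a,0)$. As long as $Z>0$, variation of constants gives $0<Z'\le1/4$. The origin of the phase plane is a focus, so $Z$ reaches zero at a finite distance $L_0$. After a translation, $Z$ increases from $0$ to $a$ on $[0,L_0]$, and $Z'(L_0)=0$. Extend $Z$ by the constant $a$, and put $\ud v(y)=Z(y/\sqrt d)$. Then
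\begin{equation}\label{5.8}
-d\ud v''+\beta\ud v'\le\ud v(1-\ud v)\qquad\mbox{for }0\le\beta\le\sqrt d.
\end{equation}
Take $h_0=8$, $\mu=4\sqrt d/k_0$ and $\rho=r\sqrt{d/8}$, with $d$ so small that $\mu\le1/2$ and $L_0\sqrt d\le\pi/2$. Since $h_0>\Lambda$, all solutions spread.

Let $P(y)=\sin(\min\{y,\pi/2\})$ and $\bar v(y)=2P(y\sqrt{2/d})$. These functions are nondecreasing, so they satisfy the inequality required of upper solutions at the Neumann end $y=h(t)$. For $\beta\ge0$,
\[-P''+\beta P'\ge P(1-P),\qquad-d\bar v''+\beta\bar v'\ge\bar v(2-\bar v).\]
We consider only data with $u_0\le P$ and $v_0\le\bar v$. Then $u\le P$ and $v\le\bar v$ for all $t$, and hence
\[\rho v_y(t,0)\le r,\qquad\beta\le\mu(1+r)\le1.\]
Since $\ud u\le P/2$ and $\ud v\le\bar v/2$, there are admissible data as required in the next two steps.

{\it Step 2: A fast front.} Choose $u_0\ge\ud u$ on $[0,5\pi/2]$ and $v_0\le E(y):=\frac14{\rm e}^{(y-8)/\sqrt d}$. Then $\beta(0)\ge\mu k_0=4\sqrt d$. As long as $\beta\ge3\sqrt d$, we have $-dE''+\beta E'\ge2E$, and so $v\le E$. In particular $av\le1/4$ on $[0,5\pi/2]$. By \eqref{5.7}, $\ud u$ is then a lower solution of the prey equation on this interval. Therefore $u\ge\ud u$, which gives $\beta\ge4\sqrt d$. By continuity, $\beta\ge4\sqrt d$ for all $t$.

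{\it Step 3: A slow front.} Choose $u_0\le rP$ and $v_0\ge\ud v$. Then $\beta(0)\le2\mu r=\frac89\sqrt d$. As long as $\beta\le\sqrt d$, \eqref{5.8} gives $v\ge\ud v$. For $y\ge\pi/2$ we thus have $1-r-av\le1-r-a^2=0$, while $-P''=P$ for $y<\pi/2$. So $rP$ is an upper solution of the prey equation. Therefore $u\le rP$, which gives $\beta\le\frac89\sqrt d$. By continuity, this holds for all $t$. \qed

\section{Discussion}

Theorem \ref{t3.1} and Proposition \ref{p2.1} decide the fate of the prey for all values of the parameters. In (NFB) it survives exactly when $ac<1$. In (DFB) it also survives when $ac\ge1$ and $d>c/K(ac)$. In that case the hostile boundary depletes a mobile predator over a wide region, which becomes a refuge for the prey.

Theorems \ref{t4.1} and \ref{t5.2} show two ways in which the system differs from the logistic equation. A larger Stefan coefficient can turn a successful invasion into a failure. Also, the rate of invasion can depend on the initial densities: a fast front leaves the predator behind and stays fast, while a slow front lets the predator keep up and suppress the prey.

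Two questions are not settled here. The first is convergence in (DFB) when $\lambda<0$ and (H) fails; there we prove only persistence and the existence of a positive stationary solution. The number $9+6\sqrt3$ comes from Lemma \ref{l2.2}, and we do not claim that instability occurs beyond it. The second is whether, for general $\mu$, the ratio $h(t)/t$ converges for each individual solution.

\end{document}
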